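# Compressed subgroup membership and primitivity in free groups are in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let H be a subgroup of a free group whose generators are given by straight-line programs. We compute the Stallings graph of H, and the smallest free factor containing H, in deterministic polynomial time. The number of generators and the ambient rank are both part of the input. This answers Lohrey's question on fully compressed subgroup membership, previously solved only for a fixed number of generators. It also answers Kapovich's question on compressed primitivity, previously known to be in P only up to rank two.

## 1. Introduction

A *straight-line program* (SLP) is a context-free grammar that generates exactly one word. The word can be exponentially longer than the grammar. Let F be the free group on a finite alphabet Σ of size r. Elements of F are given by SLPs over Σ^{±1}.

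### Previous results

**Membership.** For explicit words, Stallings folding [St] decides whether w ∈ ⟨w₁,…,w_k⟩ in polynomial time. Gurevich and Schupp [GS] extended this to products of powers of letters with binary exponents. Lohrey [Lo2] extended it to products of powers of explicit words, and asked whether it extends to arbitrary SLPs [Lo2, Lo3]. The best previous result is Linton's [Lin]: the problem is in P for each **fixed** k.

**Primitivity.** An element is *primitive* if it belongs to a free basis. For explicit words, primitive elements and free factors are recognizable in polynomial time [RVW]. For SLPs, Kapovich [Ka] proved in 2026 that primitivity is in NP for each fixed r, and in P for r = 2. His Open Problem 1.3 asks whether it is in P, or at least in coNP, for fixed r ≥ 3.

### New results

In both theorems the input consists of Σ and SLPs for w₁,…,w_k, and H = ⟨w₁,…,w_k⟩. The algorithms are deterministic, and neither k nor r is fixed.

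**Theorem A.** *A compressed representation of the Stallings graph of H can be computed in polynomial time. Given also an SLP for w, one can decide in polynomial time whether w ∈ H. If so, one can compute in polynomial time an SLP over y₁^{±1},…,y_k^{±1} that evaluates to w under y_i ↦ w_i.*

**Theorem B.** *SLPs for a free basis of the smallest free factor of F containing H can be computed in polynomial time. In particular, one can decide in polynomial time whether H is a free factor, and whether a compressed word is primitive.*

For r ≥ 2 the membership problem is therefore P-complete, since the case H = 1 is P-hard [Lo1]. We do not optimize exponents. We also do not address compressed Whitehead minimization, which is the other problem posed in [Ka].

### Method

We start from the idea behind Lifshits's compressed pattern matching algorithm [Lif]. One tabulates only the occurrences of a nonterminal that touch a cut, and these are manageable because they form an arithmetic progression. Section 3 carries this idea from a text to a folded graph, with branch vertices in the role of cuts. It lets us read a compressed word in a compressed graph and return the path as an SLP. The decision version of this task was solved by Jeż [Je], and a longest-prefix version by Linton [Lin], who also uses these progressions. We need the path itself.

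One such reading performs exponentially many folds. The main new step is to schedule the readings so that polynomially many suffice. We do this with a potential that examines the graph at every length scale (Section 4). It decreases under folding, which gives Theorem A, and increases under unfolding, which gives Theorem B. Logarithmic potentials play a similar role for interval pairings and curves on surfaces [AHT, EN].

## 2. Conventions

Logarithms are binary. We use the following polynomial-time operations on SLPs.

* **(S1)** Lengths, letter counts, individual letters, inverses, products, powers and substitutions are computable. A *composition system*, whose rules may also extract a factor of an earlier word, can be converted to an SLP ([Ha]; [Sc, Theorem 7.1]). Inversion may be allowed in the rules, by storing each word with its inverse.
* **(S2)** For a compressed pattern and text, one can find the first occurrence, count occurrences and test a given position [Lif]. Binary search then gives longest common prefixes.
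* **(S3)** An SLP for the free reduction of a compressed word is computable ([Lo1]; [Sc, Theorem 3.3]).

Write per(X) for the least period of a word X. The Fine–Wilf theorem [FW] says that a word of length at least p + q with periods p and q has period gcd(p,q). It implies that every prefix of X of length at least 2 per(X) has least period per(X).

**Graphs.** Graphs are finite, and may have loops and multiple edges. Each edge has two orientations e and ē, labelled by mutually inverse letters. The degree of a vertex is the number of oriented edges leaving it. We write |Γ| for the number of edges, χ(Γ) for the Euler characteristic, and β(Γ) for the first Betti number, or *rank*.

A graph is *leafless* if all its degrees are at least 2. The *core* of a graph is its largest leafless subgraph, which may be empty. *Pruning* deletes a vertex of degree 1 together with its edge.

A *fold* identifies two distinct oriented edges with the same origin and label, and identifies their termini. It is *open* if the termini were distinct, in which case it is a homotopy equivalence. Otherwise it is *closed*. A graph is *folded* if no fold applies. In a folded graph, a path is determined by its label and its initial vertex, and also by its label and its terminal vertex.

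A connected graph with base vertex o *represents* the subgroup of labels of closed paths at o. Folds, and prunings away from o, preserve this subgroup and eventually produce its *Stallings graph*. A reduced word lies in the subgroup exactly when it labels a closed path at o in that graph [St].

**Compressed graphs.** A *compressed graph* has a distinguished set of vertices called *nodes*. The nodes include every vertex of degree other than 2 and meet every component. They cut the graph into paths called *arcs*. We store the nodes, the arcs, and an SLP for each arc label. Any other vertex is named by an arc and a binary offset.

Suppose a connected leafless graph has rank ρ ≥ 1, and its nodes are a base vertex and the vertices of degree at least 3. Counting degrees shows that it has at most 3ρ − 2 arcs.

The *itinerary* of a path is the sequence of oriented arcs whose last edges the path traverses. Itineraries concatenate when paths do. A non-backtracking path between nodes is spelled out by its itinerary.

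## 3. Reading a compressed word in a folded graph

The first lemma is the standard progression property on which [Lif] rests.

**Lemma 1.** *If a nonempty word P occurs at least three times in a word of length at most 2|P|, then consecutive occurrences are at distance per(P).*

*Proof.* Let q = per(P). Let s be a gap between consecutive occurrences, and let t be an adjacent gap. Both are periods of P, and s + q ≤ s + t ≤ |P|. By Fine–Wilf, q divides s. The two occurrences at distance s overlap in at least q letters, so their union has period q. Hence P also occurs q letters after the first of them, and s = q. ∎

Call a nonempty word X *aperiodic* if per(X) > |X|/4, and *periodic* otherwise.

**Lemma 2.** *Let Δ be a folded compressed graph with ν nodes and m arcs, and let X be reduced and aperiodic. At most ν + 2m(ν+4)(1 + log|X|) paths labelled X visit a node.*

*Proof.* At most ν such paths start at a node. Every other one starts inside an oriented arc α, at a distance d ≤ |X| from its end, and follows α to that end.

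Fix α and j. Let D be the set of these distances lying in [2^j, 2^{j+1}), and let x_d be the starting vertex at distance d. It suffices to show that |D| ≥ 5 implies |D| ≤ ν + 1.

Let P be the prefix of X of length 2^j, and let q = per(P). Each d ∈ D gives an occurrence of P within the last 2|P| letters of α. By Lemma 1, the elements of D are congruent modulo q. Since |D| ≥ 5, we get 4q < |P| ≤ |X|. Thus q is not a period of X.

Let U be the infinite word with prefix P and period q. It is reduced, since |P| > q. Let b be the length of the longest common prefix of X and U, so |P| ≤ b < |X|. Index letters from 0.

Put d₀ = min D and take d ∈ D with d > d₀. Reading the first d − d₀ letters of U from x_d leads to x_{d₀}. From there, the first b letters of U can be read. Since q divides d − d₀, at least b + 1 letters of U can be read from x_d.

The vertex reached from x_d after b letters therefore has outgoing labels X[b], U[b] and U[b−1]^{-1}. These are distinct, so the vertex is a node. Distinct values of d give distinct nodes, because Δ is folded. Hence |D| − 1 ≤ ν. ∎

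**Lemma 3.** *Given a folded compressed graph Δ, a vertex x, and an SLP for a reduced word W, one can compute in polynomial time the longest prefix of W readable from x, the endpoint of its path, and an SLP for the itinerary of that path.*

*Proof.* By binary search, it suffices to read a whole word or report failure. Assume the SLP is in Chomsky normal form with n nonterminals, all of them used. We identify nonterminals with their words.

*Preparing the grammar.* If a nonterminal X is periodic, then per(X) is the position of the second occurrence in X of its prefix of length ⌈|X|/2⌉. So (S2) lets us recognize periodic nonterminals and find their periods.

For a periodic X with q = per(X), write

X = Y^h Z, where |Y| = 2q and 2q ≤ |Z| < 4q.

Both Y and Z are proper prefixes of X with least period q, so both are aperiodic. Each is a concatenation of at most n nonterminals lying below X. Add Y and Z as nonterminals with these rules, and replace the rule for X by X → Y^h Z. The new grammar is acyclic and has at most 3n nonterminals.

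Let M be the bound of Lemma 2 with |W| in place of |X|. We define a recursive procedure Read(X,x), which returns an endpoint and an itinerary. Any failure aborts the whole computation.

*Aperiodic X.* If x is not a node, the first letter of X determines a direction along the arc, or causes failure. If the next node in that direction is more than |X| edges away, one comparison with the arc label answers the call. The itinerary is then empty.

Otherwise x is a node or the next node is within distance |X|, and we say the call is *touching*. Look up (X,x) in a table. If it is absent, expand the rule for X, read its symbols in order, and store the result. A single letter is read directly.

By Lemma 2, at most M expansions of X succeed. At most one more is in progress when a failure occurs.

*Periodic X = Y^h Z.* Read the copies of Y in order. Whenever the current vertex is inside an arc and the next node is at distance d > |Y|, handle ⌊(d−1)/|Y|⌋ copies by one comparison, or all remaining copies if there are fewer. The next call for Y, if any, is touching or fails.

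Among any M + 1 successful touching calls for Y, a starting vertex repeats. At the first repetition we have found a closed path labelled Y^c. Skip as many full turns around it as possible, recording a power of its itinerary. The remaining partial turn takes O(M) calls and comparisons. Finally, read Z.

There are at most 3n(M+1) expansions of aperiodic nonterminals. Each causes O(nM) calls and comparisons, not counting those inside further expansions. Each call adds polynomially many rules to one shared SLP of itineraries. ∎

## 4. The potential

For a graph S, put

κ(S) = β(S) − χ(S) = 2β(S) − (number of components of S).

For λ > 0 and a subgraph S ⊆ Γ, possibly empty, define

cost_λ(S) = |S|/λ + κ(Γ) − κ(S), and g_λ(Γ) = min_S cost_λ(S).

Fix an integer N ≥ 2 that bounds the number of edges of all graphs considered. Set

Φ(Γ) = Σ_{j=0}^{⌈log N⌉} g_{2^j}(Γ).

This quantity is used only in the analysis.

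**Lemma 4.**

1. *If Γ is connected and β(Γ) ≥ 1, then 0 ≤ Φ(Γ) ≤ 2β(Γ)(⌈log N⌉ + 1).*
2. *Folds and prunings do not increase any g_λ.*
3. *Let K ⊆ Γ be nonempty and leafless. Suppose Γ′ is obtained from Γ by a sequence of folds, at least t of which identify two edges of the current image of K. Then Φ(Γ′) ≤ Φ(Γ) − t/(2|K|).*

*Proof.* (1) Every subgraph has κ(S) ≤ 2β(Γ) − 1 = κ(Γ), so costs are nonnegative. The empty subgraph has cost κ(Γ).

(2) Consider a fold Γ → Γ′, and let S′ be the image of a subgraph S.

If the fold is closed, then κ(Γ′) = κ(Γ) − 2, and κ(S′) is κ(S) or κ(S) − 2.

If the fold is open, then κ(Γ′) = κ(Γ). The map S → S′ is an isomorphism, an open fold, or an identification of two vertices. None of these decreases κ.

In all cases κ(Γ′) − κ(S′) ≤ κ(Γ) − κ(S) and |S′| ≤ |S|. So the cost does not increase. Moreover, **it decreases by at least 1/λ if S contains both folded edges.**

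For a pruning, delete the pruned vertex and edge from S if they are present. This does not decrease κ(S), and κ(Γ) is unchanged.

(3) Let λ be the power of two with |K| ≤ λ < 2|K|. We claim that some minimizer of cost_λ contains K.

Let S be a minimizer, and let C be a component of K not contained in S. We show that κ(S ∪ C) ≥ κ(S) + 1. If S and C are disjoint, this holds because κ(C) ≥ 1.

Otherwise, let E and V be the numbers of edges and vertices of C outside S. Each of these V vertices carries at least two ends of these E edges. Since C is connected, at least one further end lies in S. Thus 2E ≥ 2V + 1, and χ(S ∪ C) < χ(S). Also β(S ∪ C) ≥ β(S), which gives the inequality.

Since |C| ≤ λ, the subgraph S ∪ C is again a minimizer. Repeating this proves the claim.

Now follow a minimizer containing K through the folds. By the proof of (2), its cost drops by at least t/λ ≥ t/(2|K|). The other summands of Φ do not increase. ∎

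## 5. Proof of Theorem A

Freely reduce the generators and omit the trivial ones. Form a wedge of loops with these labels at a base vertex o. Add a one-edge loop at o labelled by a new letter #. This loop is never folded or pruned, and it keeps o in the core. Let N ≥ 2 bound the number of edges, with log N polynomial in the input size.

We modify this graph Γ only by folds and prunings. It stays connected, and 1 ≤ β(Γ) ≤ k + 1.

### 5.1 Normalization

Apply the following steps as long as possible.

* Delete an arc that ends at a vertex of degree 1.
* At a node other than o of degree 2, concatenate the two arcs and freely reduce the label. If the label becomes empty, remove the arc and identify its endpoints.

Cancelling two adjacent inverse letters is a fold followed by a pruning, so normalization does not increase Φ. Each step reduces the number of arcs. At the end, Γ is leafless and has m ≤ 3k + 1 arcs, all with nonempty reduced labels.

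### 5.2 One round

Normalize Γ and sort its arcs so that |α₁| ≤ … ≤ |α_m|. Let K_i be the core of α₁ ∪ … ∪ α_i. Then

∅ = K₀ ⊆ K₁ ⊆ … ⊆ K_m = Γ.

We process these subgraphs in order, with the following invariant: *all folds so far in the round involve only processed edges, and the image Δ of the processed subgraph is folded.* In particular, unprocessed arcs are intact and unprocessed nodes lie outside Δ.

The basic move is essentially Linton's transition fold [Lin]. To *slide* an arc from an endpoint in Δ, use Lemma 3 to find the longest prefix of its label readable in Δ from that endpoint. Then fold this prefix onto Δ. These folds do not identify any two vertices or edges of Δ.

If K_i = K_{i−1}, there is nothing to do. Otherwise α_i ⊆ K_i, and we take two steps.

**Step 1: the new arcs other than α_i.** Deleting the interior of α_i from K_i leaves a graph with core K_{i−1}. That graph can therefore be built from K_{i−1} by adding isolated nodes and arcs with exactly one new endpoint. Process them in this order.

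An isolated node is simply added to Δ. An arc is slid from its old endpoint, and what remains of it is added to Δ. By maximality of the prefix, Δ stays folded. If nothing remains, the new endpoint has landed in Δ and Δ is unchanged.

**Step 2: the arc α_i.** Both its endpoints now lie in Δ. Slide it from one end, then slide the remainder from the other end.

* If nothing remains, declare a *collision* and end the round, keeping all folds made. Only here can the last fold identify two vertices of Δ.
* Otherwise add the remainder to Δ. By maximality, the only possible fold is between the two ends of the remainder. If that fold exists, the remainder is a loop labelled s c s^{-1}, with c nonempty and cyclically reduced. Fold the two copies of s together. Now Δ is folded again.

If a round has no collision, the whole graph is folded. Normalize it and delete the #-loop to obtain the Stallings graph of H. After a collision, start a new round.

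### 5.3 The number of rounds

Suppose a collision occurs at α_i. Step 2 then made |α_i| folds, each identifying two edges of the image of K_i. Since the arcs are sorted, |K_i| ≤ m|α_i|. By Lemma 4(3), the round decreases Φ by at least

1/(2m) ≥ 1/(6k+2).

By Lemma 4(1), there are O((k+1)² log N) rounds.

### 5.4 The size of the labels

Keep all labels in one composition system. Processing an arc creates O(1) nodes, arcs and labels. Each new label is obtained from existing ones by O(1) products, inversions and factor extractions. The same holds for a normalization step, since reducing a product of two reduced words only removes a suffix of one and a prefix of the other.

The whole run therefore adds O((k+1)³ log N) rules, with indices of O(log N) bits. Before each use of (S2) or Lemma 3, convert the current system to an SLP. Only lengths and positions are passed back into the system, so the cost of conversion does not compound.

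The Stallings graph is thus computed in polynomial time. To test w ∈ H, reduce w and apply Lemma 3.

### 5.5 Expressing w in the generators

Let θ be the homomorphism y_i ↦ w_i. Let [α] ∈ F be the label of an arc α, with # erased. We maintain a word ω(α) over the letters y_i^{±1} for each oriented arc, with reversed arcs receiving inverse words. Extend ω multiplicatively to paths.

The invariant is that there exist elements t_v ∈ F, one for each node and with t_o = 1, such that

θ(ω(α)) = t_u [α] t_v^{-1} for every arc α from u to v.

Initially the loop for w_i receives y_i, and the #-loop receives 1. Allow empty arcs temporarily. Every change made above is then a combination of the following operations, each of which preserves the invariant.

* *Subdividing α.* The two pieces receive 1 and ω(α), in that order.
* *Concatenating arcs.* Multiply their words.
* *Reducing a label or deleting an arc.* No word changes.
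* *Sliding α along a path γ in Δ.* First make the endpoint of γ a node. The remainder of α receives ω(γ)^{-1}ω(α).
* *Turning a loop α labelled s c s^{-1} into a stem and a loop.* The stem receives 1 and the new loop receives ω(α).
* *Contracting an empty arc α from u to v,* oriented so that v ∉ {u,o}. Multiply the words of arcs leaving v on the left by ω(α). Multiply those of arcs entering v on the right by ω(α)^{-1}.

In a slide, Lemma 3 supplies an SLP for the itinerary of γ. Replacing its terminals by the existing nonterminals for the words ω(·) gives ω(γ). The size of the itinerary SLP does not depend on the grammar for ω. Hence that grammar grows by a polynomial additive amount per operation.

If w labels a closed path γ at o in the final graph, then θ(ω(γ)) = w. One more use of Lemma 3 gives an SLP for ω(γ). This proves Theorem A. ∎

A spanning tree of the compressed Stallings graph gives the rank of H and SLPs for a free basis. Containment and equality of subgroups reduce to membership. Since free groups of finite rank are Hopfian, we can also recognize and invert automorphisms given by compressed images of the letters, in polynomial time.

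## 6. Proof of Theorem B

The case H = 1 is trivial, so assume H ≠ 1. Compute the Stallings graph of H and let Θ be its core. After conjugating H by the label of the path from the base vertex to Θ, we may assume that (Θ,o) represents H for some vertex o.

The nodes of Θ are o and the vertices of degree at least 3. Put N = max(2,|Θ|). The graph Θ stays fixed from now on.

### 6.1 Models and splits

A *model* is a surjective label-preserving graph map p: Θ → Γ such that the labelling maps π₁(Γ,p(o)) isomorphically onto a free factor A(Γ) of F. Then H ≤ A(Γ). The graph Γ need not be folded. Our initial model is the one-vertex graph with a loop for each letter occurring in Θ.

Preimages under p are called *lifts*. Since Θ is folded, p is injective on the edges leaving each vertex. Hence Γ is connected and leafless, and p preserves non-backtracking paths. Also |Γ| ≤ N and 1 ≤ β(Γ) ≤ r.

The nodes of Γ are p(o) and the vertices of degree at least 3, so Γ has at most 3r − 2 arcs. Nodes of Θ map to nodes of Γ. Thus every lift of a non-node is a non-node, and p is locally bijective there. It follows that:

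**(∗)** *Every lift of an edge of an arc of Γ extends to a lift of the whole arc, lying within one arc of Θ.*

The *Whitehead graph* Wh(v) of a vertex v of Γ has the oriented edges leaving v as its vertices. Two distinct edges are adjacent if they have lifts with a common origin. Every vertex of Wh(v) has a neighbour, because Θ is leafless.

**The operation Split(f,e).** Let f and e be adjacent in Wh(v). Let C be the component of Wh(v) − e containing f. If C is all of Wh(v) − e, the split is *trivial* and does nothing.

Otherwise, consider a lift of v. It has at least one outgoing edge not mapped to e, and the images of all such edges lie in one component of Wh(v) − e. Divide the lifts of v into two classes, according to whether this component is C. Replace v by one vertex for each class. Divide the lifts of e according to the class of their origin, and replace e by two edges if both parts are nonempty.

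Every other oriented edge leaving v has the origins of all its lifts in one class. This includes ē if e is a loop. So we obtain a well-defined quotient Γ′ of Θ. There are two cases.

* If e was doubled, then Γ′ → Γ is an open fold, and the rank is unchanged.
* Otherwise Γ′ → Γ identifies two vertices of a connected graph. Then π₁(Γ′) is a free factor of π₁(Γ), of rank one less.

In both cases Γ′ is a model. Call a model *terminal* if all its splits are trivial. Equivalently, Wh(v) − e is connected for all v and e.

The next lemma is a form of Whitehead's cut-vertex lemma [Wh]. The folding argument is known; compare [HW] and, for subgroups, [As].

**Lemma 5.** *If Γ is terminal, then A(Γ) is contained in every free factor of F that contains H.*

*Proof.* Suppose not. By Kurosh's theorem, intersecting a free factor of F with A(Γ) gives a free factor of A(Γ). So H lies in a proper free factor B of A(Γ) ≅ π₁(Γ).

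Regard the edges of Γ as letters, and form the Stallings graph of B over Γ. The map p factors through it, since H ≤ B and Θ is the Stallings graph of H over Γ. Attach loops at the base for a basis of a complementary free factor. This gives a map Λ₀ → Γ that is an isomorphism on π₁.

Fold Λ₀ → Λ₁ → … → Λ_t until the map to Γ is locally injective. All these folds are open, since a closed fold would kill an element of π₁. The final map is locally injective and surjective on π₁, so it is injective.

Let I_j be the image of Θ in Λ_j. The surjection I_j → Γ is an isomorphism for j = t. It is not one for j = 0, because π₁(I₀) maps into B. Choose the last j for which it is not an isomorphism.

Then I_j → I_{j+1} ≅ Γ is a non-injective restriction of an open fold. It identifies two vertices v₁, v₂ to a vertex v. At most one oriented edge e leaving v has preimages leaving both v₁ and v₂. If there is none, choose any e leaving v.

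The other edges leaving v fall into two classes, according to whether they come from v₁ or v₂. Both classes are nonempty, since every vertex of Θ has two outgoing edges with distinct images. No edge of Wh(v) joins the classes, since p factors through I_j. So Wh(v) − e is disconnected, a contradiction. ∎

### 6.2 Many splits at once

Reaching a terminal model may take exponentially many splits. We group them as follows.

Let a be an oriented edge of Γ, and let L₀ be its set of lifts. The *continuation* of ã ∈ L₀ is the part of its oriented arc of Θ that comes after ã. Let u be the longest common prefix of the images in Γ of all these continuations, and let h = |u|. Write ã + t for the edge t steps after ã, and put L_t = {ã + t : ã ∈ L₀} for 0 ≤ t ≤ h.

**Lemma 6.** *There is a sequence of splits after which each L_t is the full set of lifts of one edge. The resulting model is obtained by detaching the terminal end of a, joining it to the endpoint of u by a new path labelled like u, and discarding all edges and vertices left without lifts.*

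We call this operation **Stretch(a)**. It does nothing if h = 0.

*Proof.* We first show that no edge of Θ appears twice, in either orientation, among the edges ã + t with ã ∈ L₀ and 0 ≤ t ≤ h.

Suppose ã + t = ã′ + s. If t = s, then ã = ã′. If t > s, then ã′ = ã + (t−s), so u contains a. Every edge of L₀ is then followed within its arc by another edge of L₀. This is impossible for the one with the shortest continuation.

Suppose ã + t is the reverse of ã′ + s. The path γ = (ã, …, ã + (t+s)) then has reverse (ã′, …, ã′ + (t+s)). The images of these two paths agree on their first min(h+1, t+s+1) edges, which is more than half their length. So p(γ) equals its own reverse. This is impossible for a nonempty non-backtracking path.

Now proceed by induction on t. Suppose that L₁,…,L_{t−1} have been separated off, and let f be the oriented edge whose lifts are the reverses of the edges in L_{t−1}. By the disjointness just proved, the edges of L_t still have a common image e. The termini of the edges in L_{t−1} have degree 2, so e is the only neighbour of f in the Whitehead graph.

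Hence Split(f,e) has C = {f}. It separates exactly these termini and the edges L_t from the other lifts of their images, if there are any. After h steps we have the stated model. ∎

### 6.3 The schedule

A *phase* runs as follows.

1. List all ordered pairs (f,e) that are adjacent in the Whitehead graph of a node. There are O(r²) of them. For each pair, choose lifts f̃, ẽ with a common origin.
2. For each chosen pair in turn, perform Split(p(f̃),p(ẽ)) and then Stretch(p(ẽ)). Here p always denotes the current model.

Repeat phases until the model is terminal. Nontrivial splits occur only at vertices of degree at least 3. So a phase starting from a nonterminal model performs at least one nontrivial split.

**Lemma 7.** *Let Γ₀,…,Γ_{6r} be the models at the boundaries of 6r consecutive phases. If they all have the same rank, then Φ(Γ_{6r}) ≥ Φ(Γ₀) + 1/4.*

*Proof.* Put Ω = Γ_{6r}. Since the rank is constant, every model occurring during these phases is obtained from Ω by a sequence of open folds.

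Call an edge of Ω *settled* in such a model if no other edge of Ω has the same image there. Equivalently, the edge and its image have the same lifts. A settled edge remains settled as the algorithm proceeds.

**Claim.** *Suppose e′ is the only oriented edge leaving a vertex v′ of Ω that is unsettled in Γ_i. Then e′, and all edges after it on its oriented arc of Ω, are settled in Γ_{i+1}.*

The edges leaving v′ have distinct images in Γ_i and in all later models, since all but one are settled. Choose a neighbour f′ of e′ in Wh(v′). Let f, e, v be the images of f′, e′, v′ in Γ_i. Every lift of f is a lift of f′, so it starts above v′.

The vertex v is a node. Otherwise it has degree 2, and every lift of e shares its origin with a lift of f. Every lift of e would then start above v′ and be a lift of e′, making e′ settled.

So (f,e) is listed in the phase starting from Γ_i. Its chosen lifts start above v′, and hence ẽ is a lift of e′.

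When this pair's turn comes, let R be the set of current images of the edges other than e′ that leave v′. All lifts of edges in R start above v′. So their neighbours in the Whitehead graph lie in R ∪ {p(ẽ)}, and the component C used by the split is contained in R.

After the split, whether trivial or not, every lift of p(ẽ) shares its origin with a lift of an edge of C. It therefore starts above v′ and is a lift of e′. Thus e′ is now settled.

In the stretch that follows, L₀ is exactly the set of lifts of e′. By (∗) for Ω, all their continuations follow the rest of the arc of e′. Their images in the current model therefore agree for at least that long. Again by (∗), L_t is the full set of lifts of the t-th edge after e′ on this arc. Lemma 6 settles all these edges, which proves the Claim.

If an arc of Ω has an edge settled in Γ_i, then the whole arc is settled in Γ_{i+1}. To see this, start at the settled edge and apply the Claim to the first unsettled edge in each direction along the arc.

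Let Q_i be the subgraph of Ω formed by the edges unsettled in Γ_i and their endpoints. Suppose i ≤ 6r − 2 and Q_i has a vertex of degree 1. By the Claim, the edge at that vertex is settled in Γ_{i+1}. Its arc is then entirely settled in Γ_{i+2}, although it was not in Γ_i.

The graph Ω has at most 3r − 2 arcs, so this cannot happen for all 3r indices i = 0, 2, …, 6r − 2. Fix such an index for which Q_i is leafless. The subgraph Q_i is nonempty, because the next phase performs a nontrivial split, and that split doubles an edge.

Every fold in the sequence Ω → Γ_i identifies two edges of the image of Q_i. Every edge of Q_i is identified with another, so there are at least |Q_i|/2 folds. Lemma 4 gives

Φ(Γ₀) ≤ Φ(Γ_i) ≤ Φ(Ω) − 1/4. ∎

By Lemmas 4(1) and 7, at most O(r² log N) consecutive phases leave the rank unchanged. The rank never increases, and it drops at most r − 1 times. So a terminal model is reached after **O(r³ log N) phases**.

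### 6.4 Implementation

It remains to perform each Split and Stretch in polynomial time, without letting the representation grow from one operation to the next. Between operations we store only the following *description* of the model:

* the nodes and arcs of Γ;
* the images of the nodes of Θ;
* for each arc of Γ, the length of its label and the position of an occurrence of that label in the label of an oriented arc of Θ.

Such occurrences exist by (∗). The size of a description is bounded by a fixed polynomial in the input size, however the model was reached. The lifts chosen for a phase are positions in the fixed graph Θ.

**Lemma 8.** *From a description, one can compute in polynomial time an SLP for the itinerary of p(σ), for every oriented arc σ of Θ.*

*Proof.* Choose a spanning tree of the graph of nodes and arcs of Γ. It gives closed paths γ₁,…,γ_ρ that form a basis of π₁(Γ,p(o)), together with SLPs for their labels.

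Let τ and τ′ be the tree paths from p(o) to the two ends of p(σ). These ends are part of the description. We have an SLP for the label of the closed path τ p(σ) τ′^{-1}, since p(σ) has the same label as σ. Theorem A expresses this element by an SLP in the labels of the γ_i.

Substitute the paths γ_i into that SLP, obtaining a closed path δ. The labelling is injective on π₁(Γ), so τ^{-1}δτ′ is homotopic to p(σ) relative to its endpoints. Since p(σ) does not backtrack, it is the free reduction of τ^{-1}δτ′ over the alphabet of arcs. Apply (S3). ∎

With these itineraries we can evaluate p on any given edge of Θ, by descending through the SLP with each arc weighted by its length. We can also temporarily make further vertices of Γ into nodes, by a substitution in the itineraries.

**Whitehead graphs.** An adjacency at a node of Γ is witnessed either inside an arc of Θ or at a node of Θ. Those of the first kind correspond to two-letter factors of the itineraries. They are found, with witnessing lifts, by (S2). Those of the second kind are read from the first letters of the itineraries of arcs leaving a common node. So we can test whether the model is terminal, and we can set up a phase.

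**Split(f,e).** Make both ends of e nodes. The Whitehead graph determines the new graph: e is doubled exactly when it has a neighbour outside C. The new image of each node of Θ is determined by the images of its outgoing edges.

**Stretch(a).** Make both ends of a nodes. The path u consists of whole arcs, since images of continuations can diverge or end only at nodes.

Take the part of an itinerary that follows one occurrence of a. A prefix u′ of it is common to all continuations exactly when au′ and a have the same total number of occurrences in the itineraries of all oriented arcs of Θ. Counting by (S2) and binary search therefore give an SLP for u.

Now build the graph described in Lemma 6. If u traverses an old arc j times, counting both directions, that arc loses j|L₀| lifts. Letter counts thus tell us which arcs to discard. Isolated vertices are discarded too. The nodes of Θ keep their images, since only non-nodes were separated off.

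**Restoring the description.** After either operation, merge arcs at superfluous nodes. The new labels have SLPs of polynomial size. Use (S2) to locate each of them in the arc labels of Θ, and discard everything except the new description.

Each operation therefore takes time bounded by one fixed polynomial, and there are O(r⁵ log N) operations.

By Lemma 5, the terminal model gives the smallest free factor A containing H. A spanning tree provides SLPs for a basis of A, and we undo the initial conjugation. The subgroup H is a free factor exactly when H = A, which Theorem A decides. Finally, w is primitive exactly when w ≠ 1 and ⟨w⟩ is a free factor. This proves Theorem B. ∎
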